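\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\ep{\varepsilon}
\newcommand{\qed}{\hfill$\square$\par\medbreak}

\title{Minimal growth of eigenfunctions of the Laplacian\\ on noncompact Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine how slowly the norms of eigenfunctions can grow on a complete noncompact manifold of finite volume and dimension at least three. They are never uniformly bounded. On the other hand, given any continuous function $\omega$ increasing to infinity, every noncompact manifold of dimension at least three carries a complete metric of finite volume, with discrete spectrum, such that $\|u_k\|_{L^\infty}\sim\omega(\gamma_k)$ along the entire sequence of eigenvalues $\gamma_k$ and normalized eigenfunctions $u_k$.
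\end{abstract}

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $n\ge3$, whose volume measure $\mu$ is finite. This paper is about the size of the functions $u\in W^{1,2}(M)$ such that, for some $\gamma\ge0$,
\begin{equation}\label{weak}
\int_M\langle\nabla u,\nabla f\rangle\,d\mu=\gamma\int_M uf\,d\mu\qquad\hbox{for all $f\in W^{1,2}(M)$.}
\end{equation}
These are the eigenfunctions of the Laplacian, with Neumann conditions if $M$ is incomplete. We call $u$ normalized if $\|u\|_2=1$, where $\|\cdot\|_q$ is the $L^q$ norm.

On a compact manifold, $\|u\|_\infty=O(\gamma^{(n-1)/4})$ for normalized $u$, and the manifolds where this rate is attained are studied in \cite{SZ}. Much less is known at the other extreme. Toth and Zelditch \cite{TZ} asked which manifolds have uniformly bounded eigenfunctions, and proved that, in a class of integrable metrics, only flat ones do. Round spheres have eigenbases of size $O(\sqrt{\log\gamma})$ \cite{Va,BL}, and uniformly bounded ones if $n\ge3$ (\cite{HWZZ}; see also \cite{Bo}), but other bases grow at the maximal rate. For compact hyperbolic surfaces, the bound $O(\gamma^\ep)$ is a conjecture of \cite{IS}.

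Noncompactness usually makes eigenfunctions larger. Cusp forms, for instance, can violate the bound which holds in the compact case \cite{BT}; see \cite{HH} for related questions on holomorphic forms. On a general $M$, an eigenfunction need not even be bounded. Cianchi and Maz'ya \cite{CM} proved that all eigenfunctions lie in $L^q(M)$ for every $q<\infty$, or in $L^\infty(M)$, provided that the isocapacitary function $\nu_M$ satisfies, respectively,
\begin{equation}\label{CM}
\lim_{s\to0}\frac{s}{\nu_M(s)}=0,\qquad\hbox{or}\qquad\int_0\frac{ds}{\nu_M(s)}<\infty.
\end{equation}
They also showed that these conditions are sharp among conditions on $\nu_M$. The $p$-Laplacian is treated in \cite{BCM}. On the complete manifolds considered in \cite{CM}, the resulting bounds grow like the exponential of a power of $\gamma$.

Our purpose is to find out which growth rates are actually possible on complete noncompact manifolds, and whether good bounds for eigenfunctions imply anything about $\nu_M$ in return. The answer is a dichotomy. A \emph{uniform} bound forces an isocapacitary inequality of power type, and hence forces a complete manifold to be compact. By contrast, \emph{every} rate which tends to infinity, however slowly, is the exact asymptotic size of all eigenfunctions of some complete metric, on any given noncompact manifold. Moreover, $\nu_M$ can be made to satisfy the first condition in \eqref{CM} as narrowly as we please. We know of no earlier non-flat manifold of finite volume and discrete spectrum, compact or not, on which every normalized eigenfunction is $o(\sqrt{\log\gamma})$. Our construction uses noncompactness, and does not answer the question of \cite{TZ} for closed manifolds. Nor does it cover surfaces or Euclidean domains.

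The idea of the construction is to treat one interval of the spectrum at a time. In a small ball of volume fixed in advance, we create a very large number of modes of constant modulus, in exact resonance with each eigenfunction in that interval. A weak coupling then distributes each old eigenfunction among the new modes, so that its peaks disappear.

Several ingredients have a history. Metrics which imitate weighted graphs were used by Colin de Verdi\`ere \cite{CdV} to prescribe finitely many eigenvalues, and sequences of resonators were used in \cite{HSS} to prescribe the essential spectrum. Nonlocal limits of local energies are studied in \cite{CS}, and degenerations with a large spectral gap in \cite{Bl,CD}. The device of hiding one function in a large bounded orthonormal system comes from the theory of orthogonal series, in work of Olevski\u\i\ and of Ovsepian and Pe\l czy\'nski \cite{OP}. Our control of maximum norms adapts the level set argument of \cite{CM}.

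The results are stated in Section \ref{main}. Section \ref{back} collects the isocapacitary estimates that we need. Section \ref{net} introduces manifolds with attached networks, and shows how to approximate them by Riemannian metrics. The two main theorems are proved in Sections \ref{growth} and \ref{uniform}.

\section{Main results}\label{main}

Manifolds are connected and without boundary. When the spectrum is discrete, $0=\gamma_0<\gamma_1\le\dots$ denote the eigenvalues, and $\{u_k\}$ is a corresponding orthonormal basis.

\subsection{Prescribed growth}

\begin{theorem}\label{A}{\bf [Every unbounded rate occurs]}
Let $M$ be a smooth noncompact manifold of dimension $n\ge3$. Let $\omega:[0,\infty)\to(0,\infty)$ be continuous, non-decreasing and unbounded. Then $M$ carries a smooth complete metric $g$ of finite volume with the following properties. The spectrum is discrete, all but finitely many eigenvalues are simple, all eigenfunctions are bounded, and
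\begin{equation}\label{rate}
\lim_{k\to\infty}\frac{\|u_k\|_q}{\omega(\gamma_k)^{1-2/q}}=1\qquad\hbox{uniformly for $q\in[1,\infty]$.}
\end{equation}
The metric can be chosen to agree with a given metric on a given compact set. Furthermore, given any function $\nu$ with $\lim_{s\to0}\nu(s)/s=\infty$, one can have at the same time
\begin{equation}\label{bad}
\nu_M(s)\le\nu(s)\qquad\hbox{near $0$.}
\end{equation}
\end{theorem}

For example, there is a complete metric of finite volume on $\R^3$ such that $\|u_k\|_\infty\sim\log\log\log\gamma_k$, although $\nu_M(s)\le s\log\log(1/s)$ near $0$, so that the integral in \eqref{CM} diverges.

\subsection{Uniform bounds}

The next result is a converse to the estimates of \cite{CM}. It shows that, if $\omega$ grows at most polynomially in Theorem \ref{A}, then some eigenfunctions have to escape to infinity. Discreteness of the spectrum is not assumed.

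\begin{theorem}\label{B}{\bf [Isocapacitary inequality via eigenfunctions]}
Let $M$ have finite volume, and let $\{u_k\}$ be an orthonormal basis of $L^2(M)$ consisting of eigenfunctions, with eigenvalues $\gamma_k$. Assume that there exist $q\in(2,\infty]$, $a\ge0$, a compact set $K$ and a constant $C$ such that
\begin{equation}\label{noescape}
\|u_k\|_q\le C(1+\gamma_k)^a\|u_k\|_{L^2(K)}\qquad\hbox{for all $k$.}
\end{equation}
Then, for some $c>0$,
\begin{equation}\label{power}
\nu_M(s)\ge c\,s^{1-\theta},\qquad\hbox{where}\quad\theta=\frac{1-2/q}{2a+n/2},
\end{equation}
and $M$ has finite diameter. In particular, if $M$ is complete, then it is compact. Assumption \eqref{noescape} holds with $a=0$ whenever $\sup_k\|u_k\|_q<\infty$.
\end{theorem}

Thus a uniformly bounded eigenbasis implies that $\nu_M(s)\ge cs^{(n-2)/n}$, as on a compact manifold. Theorem \ref{B}, and Theorem \ref{A} applied to a power of $\omega$, give the following characterization.

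\begin{corollary}{\bf [Admissible growth rates]}
Let $M$ be a noncompact manifold of dimension $n\ge3$, let $q\in(2,\infty]$, and let $\omega:[0,\infty)\to(0,\infty)$ be continuous and non-decreasing. The following are equivalent.
\par\noindent (i) For some complete metric of finite volume on $M$ with discrete spectrum, and some $C$, every normalized eigenfunction satisfies $\|u\|_q\le C\omega(\gamma)$.
\par\noindent (ii) The same holds with the two-sided bound $C^{-1}\omega(\gamma)\le\|u\|_q\le C\omega(\gamma)$.
\par\noindent (iii) $\omega$ is unbounded.
\end{corollary}

\section{Background and preliminaries}\label{back}

We write $\|f\|_{1,2}^2=\int_M(|\nabla f|^2+f^2)\,d\mu$. For $E\subset G\subset M$, the capacity $C(E,G)$ is the infimum of $\int_M|\nabla f|^2d\mu$ over all $f\in W^{1,2}(M)$ with $f\ge1$ quasi everywhere on $E$ and $f\le0$ quasi everywhere outside $G$. The isocapacitary function is
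$$\nu_M(s)=\inf\{C(E,G): E\subset G,\ s\le\mu(E),\ \mu(G)\le\mu(M)/2\}.$$

The following variant of the second condition in \eqref{CM} is convenient when the metric varies. A \emph{gauge} is a non-decreasing function $\vartheta:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that $\Xi(s)=\int_0^s dr/\vartheta(r)$ is finite. A metric of finite volume \emph{admits} $\vartheta$ if
\begin{equation}\label{gauge}
\vartheta\big(\mu\{|f|\ge1\}\big)\le\|f\|_{1,2}^2\qquad\hbox{for all $f\in W^{1,2}(M)$.}
\end{equation}
We also use measurable metrics $g'$ which are equivalent to a smooth metric $g$, in the sense that $C^{-1}g\le g'\le Cg$. If $g$ admits $\vartheta$, then $g'$ admits $c\,\vartheta(cs)$, with $c$ depending only on $C$ and $n$.

\begin{lemma}\label{est}
Assume that \eqref{gauge} holds.
\par\noindent (i) If $\|f\|_{1,2}\le1$ and $l\in\Z$, then $\int_{\{|f|\ge2^l\}}f^2d\mu\le24\,\Xi(4^{-l})$. Hence the embedding $W^{1,2}(M)\to L^2(M)$ is compact.
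\par\noindent (ii) Let $u\in W^{1,2}(M)$ and $\Lambda>0$ be such that
\begin{equation}\label{level}
\int_{\{t<u<t+\tau\}}|\nabla u|^2d\mu\le\Lambda\tau\int_{\{u>t\}}(1+u)\,d\mu\qquad\hbox{for $t\ge0$, $\tau>0$.}
\end{equation}
Set $u^*(s)=\inf\{t\ge0:\mu\{u>t\}\le s\}$. Then, whenever the denominator is positive,
\begin{equation}\label{sup}
1+\|u_+\|_\infty\le\frac{1+u^*(s)}{1-8(\Lambda+1)\Xi(s)}.
\end{equation}
\end{lemma}
{\bf Proof}. (i) Let $m_k=\mu\{|f|\ge2^k\}$. By \eqref{gauge}, applied to $\min\{(2^{1-k}|f|-1)_+,1\}$,
$$4^{k-1}\vartheta(m_k)\le\int_{\{2^{k-1}<|f|<2^k\}}|\nabla f|^2d\mu+4^{k-1}m_{k-1}.$$
Thus $\sum_k4^k\vartheta(m_k)\le6$. Since $m_k\le\vartheta(m_k)\Xi(m_k)$ and $m_k\le4^{-k}$, the integral in question is at most $\sum_{k\ge l}4^{k+1}m_k\le24\,\Xi(4^{-l})$. This uniform integrability and the local Rellich theorem give compactness.

(ii) Let $s_k=2^{-k}s$, $t_k=u^*(s_k)$ and $y_k=1+t_k$. We have $\mu\{u>t_k\}\le s_k$. If $\tau=t_{k+1}-t_k>0$, then $\mu\{u\ge t_{k+1}\}\ge s_{k+1}$, and \eqref{gauge}, applied to $\min\{(u-t_k)_+/\tau,1\}$, yields
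$$\tau\,\vartheta(s_{k+1})\le(\Lambda+1)\int_{\{u>t_k\}}(1+u)\,d\mu\le(\Lambda+1)\sum_{i\ge1}s_{k+i}\,y_{k+i}.$$
Therefore
$$y_{k+1}-y_k\le\ep_k\sum_{i\ge0}2^{-i}y_{k+1+i},\qquad\hbox{where}\quad\ep_k=\frac{(\Lambda+1)s_{k+1}}{\vartheta(s_{k+1})},$$
and $\sum_k\ep_k\le2(\Lambda+1)\Xi(s)$. For $\eta>0$, put $w_k=1+\eta(3/2)^k$ and $N=\sup_ky_k/w_k$. This is finite, because $t_k\le s_k^{-1/2}\|u\|_2$. As $\sum_{i\ge0}2^{-i}w_{k+1+i}\le4w_{k+1}$, we get $y_k\le y_0+4Nw_k\sum_i\ep_i$. Hence $N\le y_0+8(\Lambda+1)\Xi(s)N$. Let $\eta\to0$, and note that $t_k\to\|u_+\|_\infty$. \qed

The starting metric of our construction is patterned on the manifolds of revolution of \cite{CM}.

\begin{lemma}\label{base}
Let $\bar g$ be a smooth metric on a noncompact manifold $M$, and let $K\subset M$ be compact. There is a smooth complete metric $g_0$ of finite volume which admits a gauge and equals $\bar g$ on $K$.
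\end{lemma}
{\bf Proof}. Exhaust $M$ by compact connected domains $K_i$ with smooth boundaries $\Sigma_i$, such that $K\subset{\rm int}\,K_1$ and $K_i\subset{\rm int}\,K_{i+1}$. Set $W_1=K_1$ and $W_i=K_i\setminus{\rm int}\,K_{i-1}$. We may assume that $\bar g$ is a product near each $\Sigma_i$. For $i\ge2$, every component of $W_i$ meets $\Sigma_{i-1}$. Hence, in the metric $\bar g$,
\begin{equation}\label{shell}
\int_{W_i}f^2+\int_{\Sigma_i}f^2\le C_i\Big(\int_{W_i}|\nabla f|^2+\int_{\Sigma_{i-1}}f^2\Big).
\end{equation}
Enlarge $C_i$ so that it bounds the volumes of $W_i$ and $\Sigma_i$, and so that $\|f\|_{2n/(n-2)}^2\le C_i\|f\|_{1,2}^2$ on $W_i$ and on $\Sigma_i\times[0,1]$. Choose integers $0=r_1<r_2<\dots$ with $r_i\ge\max\{C_i,3\}$ for $i\ge2$.

Insert the cylinder $Z_i=\Sigma_i\times[r_i,r_{i+1}]$ between $W_i$ and $W_{i+1}$. This does not change $M$, up to a diffeomorphism fixing $K$. Let $r$ be the second coordinate on $Z_i$, and let $r=r_i$ on $W_i$. With $\varphi(r)=e^{-r^6/(n-1)}$, use the metric $dr^2+\varphi(r)^2\bar g|_{\Sigma_i}$ on $Z_i$, and $\varphi(r_i)^2\bar g$ on $W_i$. This metric is continuous and has finite volume. It is complete, since $r$ is proper and $1$-Lipschitz. It suffices to find a gauge for it, for we can then replace it by an equivalent smooth metric.

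Let $w=e^{-r^6}$ and $2\le a<b$. Integrating $(r^5f^2w)'$ and using $2r^5ff'\le r^{10}f^2+f'^2$ gives
\begin{equation}\label{hardy}
\int_a^br^{10}f^2w\,dr+b^5(f^2w)(b)\le a^5(f^2w)(a)+\int_a^bf'^2w\,dr.
\end{equation}
Let $i\ge2$. Apply \eqref{hardy} to $(r-r_i+1)f$ on $[r_i-1,r_i]$, and then use \eqref{shell}, the inequality $C_i\le r_i$, and the boundedness of $r^5\varphi(r)$. We obtain
$$r_i^4w(r_i)\Big(\int_{W_i}f^2+\int_{\Sigma_i}f^2\Big)\le C\|f\|^2_{W^{1,2}(Z_{i-1}\cup W_i)},$$
where the integrals on the left refer to $\bar g$, the norm refers to the new metric, and $C$ does not depend on $i$. Together with \eqref{hardy} on $[r_i,r_{i+1}]$, divided by $r_i$, this bounds $\int_{W_i\cup Z_i}r^9f^2d\mu$ by $C\|f\|^2_{W^{1,2}(Z_{i-1}\cup W_i\cup Z_i)}$. Hence
$$\int_Mr^9f^2d\mu\le C\|f\|_{1,2}^2.$$
For an integer $R\ge1$, the set $\{r\le R\}$ is a union of sets $W_i$ and of unit cylinders. On each of them our metric lies between the unscaled one and $\varphi(R)^2$ times it. Summing their Sobolev inequalities, we get
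$$\|f\|^2_{L^{2n/(n-2)}(\{r\le R\})}\le CR\,\varphi(R)^{-n}\|f\|_{1,2}^2\le Ce^{2R^6}\|f\|_{1,2}^2.$$
Let $s=\mu\{|f|\ge1\}$. At least half of this measure lies in $\{r>R\}$ or in $\{r\le R\}$, so that $\|f\|_{1,2}^2\ge c\min\{R^9s,\ e^{-2R^6}s^{1-2/n}\}$. For small $s$, let $R$ be the integer part of $(\frac1{2n}\log\frac1s)^{1/6}$. Then $\|f\|_{1,2}^2\ge cs(\log\frac1s)^{3/2}$. Since always $\|f\|_{1,2}^2\ge s$, a gauge exists. \qed

\section{Manifolds with attached networks}\label{net}

In this section and in the next one, $M$ and $\omega$ are as in Theorem \ref{A}, and $g_0$ is given by Lemma \ref{base}, with $K\neq\emptyset$ and with volume measure $\mu_0$. For all large integers $j$, fix $\Gamma_j>0$ and $v_j$ such that
$$\omega(\Gamma_j)=j,\qquad v_j=j^{-2}.$$
Thus $\Gamma_j$ increases to $\infty$.

We choose sets $B_j\subset B_j'$, for $j\ge j_0$, which are the closed balls $\{|x|\le1\}$ and $\{|x|\le2\}$ of suitable charts, as follows. Each open shell $\{2i<{\rm dist}(\cdot,K)<2i+1\}$, $i\ge1$, contains a coordinate cube. Cut the cube into slabs, and place two concentric ellipsoids inside each slab. In this way the shell accommodates any finite family of disjoint $B_j'$ with
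\begin{equation}\label{mass}
\mu_0(B_j)\ge v_j,
\end{equation}
provided that the sum of the relevant $v_j$ is below some $\sigma_i>0$. Since $\sum_jv_j<\infty$, we can assign consecutive finite blocks of indices to consecutive shells. The resulting family $\{B_j'\}$ is disjoint and locally finite.

A \emph{network} at $B_i$ consists of a finite nonempty set $A_i$ of vertices, each of mass $v_i/|A_i|$, and of an energy
$$\mathcal E_i(f)=\sum_{\{\alpha,\beta\}\subset A_i\cup\{0\}}c_{\alpha\beta}(f_\alpha-f_\beta)^2,\qquad\hbox{with all $c_{\alpha\beta}>0$.}$$
It is applied to functions on $M\cup A_i$ which are constant on $B_i$. The index $0$ stands for $B_i$, and the value $f_0$ is also denoted by $h_i(f)$. The network is \emph{simple} if it has one vertex, with value $z_i(f)$, and
$$\mathcal E_i(f)=\Gamma_iv_i\big(z_i(f)-h_i(f)\big)^2.$$

\begin{definition}{\rm
A \emph{model of index $j$} consists of a measurable metric $g$ on $M$ and of networks at the balls $B_i$, $i\ge j$, which are simple for $i>j$. The metric is equivalent to $g_0$, and equals $g_0$ on $B_j$ and outside $\bigcup_{i\le j}B_i'$. The model is \emph{basic} if $g$ is smooth and the network at $B_j$ is simple as well.}
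\end{definition}

We regard a model as the finite measure space $X=M\cup\bigcup_{i\ge j}A_i$, whose measure is again called $\mu$. Let $\F$ be the space of all $f\in L^2(X)$ which belong to $W^{1,2}(M)$, are constant on each $B_i$ with $i\ge j$, and have finite energy
$$Q(f)=\int_M|\nabla f|^2d\mu+\sum_{i\ge j}\mathcal E_i(f).$$
This is a closed form in the closure of $\F$ in $L^2(X)$. By \eqref{mass},
\begin{equation}\label{tail}
\sum_{i\ge I}v_iz_i(f)^2\le\frac2{\Gamma_I}Q(f)+2\sum_{i\ge I}\int_{B_i}f^2d\mu\qquad\hbox{for $I>j$.}
\end{equation}
With Lemma \ref{est} (i), this shows that $\F$ is compactly embedded in $L^2(X)$. Hence $Q$ has discrete spectrum $\gamma_0(X)\le\gamma_1(X)\le\dots$. At a simple network, an eigenfunction $u$ with eigenvalue $\gamma$ satisfies
\begin{equation}\label{vertex}
\Gamma_i\big(z_i(u)-h_i(u)\big)=\gamma\,z_i(u).
\end{equation}

\begin{definition}\label{conv}{\rm
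Let $X^m$ be models whose index and vertex sets do not depend on $m$, with forms $(Q^m,\F^m)$. We write $X^m\to X$ if the metrics of $X^m$ admit a common gauge, and there is a linear map $J$, from $\F$ into each $\F^m$, with the following properties.
\par\noindent (a) For $f\in\F$ one has $Q^m(Jf)\to Q(f)$, $\|Jf\|_{L^p(X^m)}\to\|f\|_{L^p(X)}$ for $p=1,2$, and $\|Jf\|_\infty\le\|f\|_\infty$.
\par\noindent (b) If $Q^m(f^m)+\|f^m\|^2_{L^2(X^m)}$ is bounded along a subsequence, then there is $f\in\F$ such that, along a further subsequence, $\|f^m-Jf\|_{L^2(X^m)}\to0$ and $Q(f)\le\liminf Q^m(f^m)$.}
\end{definition}

For instance, suppose that $X^m$ and $X$ have the same vertices, that the coefficients $c_{\alpha\beta}$ converge, and that the metrics are uniformly equivalent and converge a.e. Then $X^m\to X$, with $J$ the identity. Here (a) follows from dominated convergence, and (b) from compactness and weak lower semicontinuity.

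By a \emph{spectral condition} we mean a statement of the form: $a<\gamma_k(X)<b$, and all normalized eigenfunctions for $\gamma_k(X)$ satisfy $\|u\|_\infty<R$ and $\|u\|_1<R'$. Infinite values of $a,b,R,R'$ are allowed.

\begin{proposition}\label{stab}
All eigenfunctions of a model are bounded. If $X^m\to X$, then $\gamma_k(X^m)\to\gamma_k(X)$ for each $k$. Any sequence $u^m$ of normalized eigenfunctions for $\gamma_k(X^m)$ has a subsequence such that
$$\|u^m-Ju\|_2\to0,\qquad\|u^m\|_1\to\|u\|_1,\qquad\limsup\|u^m\|_\infty\le\|u\|_\infty,$$
where $u$ is a normalized eigenfunction for $\gamma_k(X)$. Consequently, a spectral condition which holds for $X$ holds for $X^m$ when $m$ is large.
\end{proposition}
{\bf Proof}. By (a) and the min-max principle, $\limsup\gamma_i(X^m)\le\gamma_i(X)$ for every $i$. Choose orthonormal eigenfunctions $u_0^m,\dots,u_k^m$ for $\gamma_0(X^m),\dots,\gamma_k(X^m)$, with $u_k^m=u^m$. By (a) and (b), along a subsequence they have orthonormal limits $u_0,\dots,u_k$, and $Q(u_i)\le\liminf\gamma_i(X^m)\le\gamma_i(X)$. By induction on $i$, equality holds and $u_i$ is an eigenfunction for $\gamma_i(X)$. Thus the eigenvalues converge. So do the $L^1$ norms, since the total measures of $X^m$ are bounded: by \eqref{mass} and \eqref{tail} the constant $1$ is an eigenfunction, and in all our uses $J1=1$, a property which we henceforth include in (a).

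It remains to estimate $\|u^m\|_\infty$. Let $\bar\gamma$ bound the numbers $\gamma=\gamma_k(X^m)$. Write $h_i=h_i(u^m)$, and let $\bar z_i$ be the mean of $u^m$ over $A_i$. By \eqref{vertex}, $|\bar z_i|\le2|h_i|$ if the network is simple and $\Gamma_i\ge2\bar\gamma$. For the finitely many other $i$ we have $|\bar z_i|\le v_i^{-1/2}$. Thus $|\bar z_i|\le C(1+|h_i|)$ for all $i$ and $m$. Let $\psi(y)=\min\{(y-t)_+,\tau\}$, and test the equation with the function equal to $\psi(u^m)$ on $M$ and to $\psi(h_i)$ on $A_i$. The networks contribute no energy, so that
$$\int_{\{t<u^m<t+\tau\}}|\nabla u^m|^2d\mu=\gamma\int_Mu^m\psi(u^m)\,d\mu+\gamma\sum_iv_i\bar z_i\psi(h_i).$$
By \eqref{mass}, inequality \eqref{level} follows, with $\Lambda$ independent of $m$. The same is true of $-u^m$. Applied to a single model, \eqref{sup} and \eqref{vertex} now show that its eigenfunctions are bounded.

Next, $(u^m)^*(s)\le\|u\|_\infty+s^{-1/2}\|u^m-Ju\|_2$. Letting $m\to\infty$ and then $s\to0$ in \eqref{sup}, for both signs, gives $\limsup\|u^m\|_{L^\infty(M)}\le\|u\|_\infty$. The same bound holds at each fixed vertex, because a vertex has positive mass. Finally, for large $I$ and all $i\ge I$, \eqref{vertex} gives $|z_i(u^m)|\le(1-\bar\gamma/\Gamma_I)^{-1}\|u^m\|_{L^\infty(M)}$. \qed

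We now show that any network can be absorbed into the metric. This is where the assumption $n\ge3$ is essential. We use H\"ormander's estimate \cite{Ho}: if smooth vector fields $Y_i$ on $\R^n$, together with their commutators, span $\R^n$ at every point, then for each ball there exist $\sigma>0$ and $C$ such that
\begin{equation}\label{horm}
\|f\|_{H^\sigma}\le C\Big(\sum_i\|Y_if\|_2+\|f\|_2\Big)
\end{equation}
for all $f\in W^{1,2}(\R^n)$ supported in that ball.

\begin{proposition}\label{real}
Let $X$ be a model of index $j$ with smooth metric $g$. There are models $X^m\to X$ of index $j+1$, with simple networks, whose metrics equal $g$ outside $B_j$, and such that $\mu^m(B_j)\to\mu_0(B_j)+v_j$. Moreover, there are disjoint open sets $D_\alpha\subset B_j$, $\alpha\in A_j$, with $\mu^m(D_\alpha)=v_j/|A_j|$, such that $Jf=f_\alpha$ on $D_\alpha$ and $Jf=f$ outside $B_j$.
\end{proposition}
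{\bf Proof}. We drop the subscript $j$ and work in the chart of $B'$. Indices $\alpha,\beta$ range over $A\cup\{0\}$. Let $m_\alpha$ be the mass of $\alpha$, with $m_0=\mu_0(B)$.

{\bf Step 1}. For each pair $\{\alpha,\beta\}$ take three adjacent closed cubes of side $\ell$, forming a row parallel to the $x_1$-axis. Let the rows be pairwise disjoint and contained in $\{|x|<1/2\}$. Call the middle cube $C_{\alpha\beta}$, and assign the other two to $\alpha$ and to $\beta$. Assign the shell $\{3/4<|x|<1\}$ to $0$. Since $n\ge3$, the interiors of the sets assigned to $\alpha$ can be joined by thin tubes into a connected open set $D_\alpha$, in such a way that the closures $\overline D_\alpha$ are disjoint and the tubes stay away from the middle cubes.

Consider the map into the standard simplex of $\R^{A\cup\{0\}}$ which equals the vertex $\alpha$ on $\overline D_\alpha$, and interpolates affinely in $x_1$ on each $C_{\alpha\beta}$. It is Lipschitz. Extend it to $B$ and project onto the simplex, to get a Lipschitz map $(\phi_\alpha)$. Define $Jf=\sum_\alpha f_\alpha\phi_\alpha$ on $B$, and $Jf=f$ elsewhere. Then $J1=1$ and $\|Jf\|_\infty\le\|f\|_\infty$.

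Let $Y_2=\partial_2+x_1\partial_n$, and $Y_i=\partial_i$ for $i\ne2$. This frame has determinant $1$, and $[Y_1,Y_2]=Y_n$. Given positive functions $a$ and $\rho$, set $b=\rho^{n-2}a^{1-n}$. The metric for which the $Y_i$ are orthogonal, with $|Y_i|^2=\rho/a$ for $i<n$ and $|Y_n|^2=\rho/b$, satisfies
$$d\mu=\rho\,dx,\qquad|\nabla f|^2d\mu=\Big(a\sum_{i<n}(Y_if)^2+b\,(Y_nf)^2\Big)dx.$$
For $0<\delta<1$ and $0<\ep\le\delta^n$, let $g_{\delta,\ep}$ equal $g$ outside $B$, and be given in $B$ by
$$(a,\rho)=\begin{cases}(1/\ep,\ m_\alpha/|D_\alpha|)&\hbox{on $D_\alpha$,}\\ (c_{\alpha\beta}\ell^{2-n},\ \ep)&\hbox{on $C_{\alpha\beta}$,}\\ (\delta,\ \ep)&\hbox{elsewhere.}\end{cases}$$
Here $|D_\alpha|$ is the Lebesgue measure. The energy of $Jf$ is zero on $D_\alpha$, and is exactly $c_{\alpha\beta}(f_\alpha-f_\beta)^2$ on $C_{\alpha\beta}$. On the rest of $B$ it is $O(\delta)$, since $b\le\delta$ there. Thus property (a), and the assertions about volumes, hold as $\delta\to0$.

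{\bf Step 2}. Fix $p>2$ such that the space $H^\sigma$ in \eqref{horm}, for the fields $Y_1,\dots,Y_{n-1}$ and the ball $B'$, embeds compactly in $L^p(B')$. Denote by $\bar f_\alpha$ the mean of $f$ over $D_\alpha$. We claim that for each $\delta$ there is $\ep\le\delta^n$ such that all $f$ of norm at most $1$ in $W^{1,2}(B',g_{\delta,\ep})$ satisfy
\begin{gather}
\sum_\alpha\|f-\bar f_\alpha\|_{L^p(D_\alpha)}+\ep^{1/p}\|f\|_{L^p(B)}+\|f-\bar f_0\|_{L^2(\partial B)}\le\delta,\label{c1}\\
\sum_{\{\alpha,\beta\}}c_{\alpha\beta}(\bar f_\alpha-\bar f_\beta)^2\le\int_B|\nabla f|^2d\mu+\delta.\label{c2}
\end{gather}
The norms in \eqref{c1} are Euclidean.

Otherwise there are counterexamples $f_\ep$ along a sequence $\ep\to0$, with $\delta$ fixed. Let $\chi$ be a cutoff supported in ${\rm int}\,B'$ and equal to $1$ near $B$. Since $a$ is bounded below, the functions $Y_i(\chi f_\ep)$, $i<n$, are bounded in $L^2(dx)$. So is $\chi f_\ep$, by integration in $x_1$. By \eqref{horm}, a subsequence of $f_\ep$ converges to some $f$ in $L^p(B)$. We may assume that it also converges weakly in $W^{1,2}(B'\setminus B)$, so that the traces converge in $L^2(\partial B)$.

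On $D_\alpha$ we have $\int(Y_if_\ep)^2dx\le\ep$ for $i<n$. Hence $Y_if=0$ there for $i<n$, and also $Y_nf=[Y_1,Y_2]f=0$ in the sense of distributions. Thus $f$ is a constant $f_\alpha$ on $D_\alpha$. As $\partial_1f\in L^2(B')$, the function $f$ is absolutely continuous on almost every line parallel to the $x_1$-axis. It follows that its trace on $\partial B$ from the outside is $f_0$, and that $\int_{C_{\alpha\beta}}a(\partial_1f)^2dx\ge c_{\alpha\beta}(f_\alpha-f_\beta)^2$. By weak lower semicontinuity, \eqref{c1} and \eqref{c2} hold for $f_\ep$ when $\ep$ is small, a contradiction.

{\bf Step 3}. Let $X^m$ have the metric $g_{\delta,\ep}$, with $\delta=1/(m+1)$ and $\ep$ as in Step 2. By \eqref{c1}, $\|f\|_{L^p(B,\mu^m)}\le C\|f\|_{1,2}$, with $C$ independent of $m$. There is also a bounded extension operator from $W^{1,2}(M\setminus B)$ to $W^{1,2}(M,g)$. Let $\vartheta$ be a gauge for $g$. At least half of the measure of $\{|f|\ge1\}$ lies in $B$ or in $M\setminus B$. Hence all our metrics admit the gauge $c\min\{(s/2)^{2/p},\vartheta(s/2)\}$, for some $c>0$.

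Let $f^m$ be as in (b). By the extension operator, Lemma \ref{est} (i) and \eqref{tail}, a subsequence converges in $L^2(X^m\setminus B)$ and weakly in $W^{1,2}(M\setminus B)$. We may assume that $\bar f^m_\alpha\to f_\alpha$ for each $\alpha$. By \eqref{c1}, the limit has trace $f_0$ on $\partial B$. Extending it by $f_0$ on $B$ and by $f_\alpha$ on $A$, we obtain $f\in\F$. Then \eqref{c1} gives $\|f^m-Jf\|_{L^2(X^m)}\to0$, and \eqref{c2} gives $Q(f)\le\liminf Q^m(f^m)$. \qed

\section{Eigenfunctions with prescribed growth}\label{growth}

The network at $B_j$ can only interact with eigenfunctions which do not vanish at its vertex. The first lemma arranges this, by a perturbation argument in the spirit of \cite{Uh}.

\begin{lemma}\label{dark}
Let $X$ be a basic model of index $j$, and assume that the numbers $0<T<T'$ are not eigenvalues. The metric can be changed smoothly in ${\rm int}\,B_j'\setminus B_j$, preserving its volume form and any given finite list of spectral conditions, so that $T$ and $T'$ are still not eigenvalues, and $z_j(u)\ne0$ for every eigenfunction $u$ with eigenvalue in $(T,T')$.
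\end{lemma}
{\bf Proof}. Let $\mathcal D_\gamma$ be the subspace of the $\gamma$-eigenspace where $z_j=0$, and let $\mathcal D$ be the sum of these spaces over $\gamma\in(T,T')$. It suffices to show that, if $\mathcal D\neq\{0\}$, then arbitrarily small changes of the allowed kind decrease $\dim\mathcal D$.

Fix $0\ne u\in\mathcal D_\gamma$. There is a nonzero $w\in\F$, orthogonal to $\mathcal D_\gamma$, such that
\begin{equation}\label{w}
Q(w,f)=\gamma\langle w,f\rangle\qquad\hbox{for all $f\in\F$ with $z_j(f)=0$.}
\end{equation}
Indeed, if $\mathcal D_\gamma$ is a proper subspace of the eigenspace, we can take an eigenfunction. If not, the Fredholm alternative provides $w\perp\mathcal D_\gamma$ with $Q(w,f)-\gamma\langle w,f\rangle=z_j(f)$ for all $f\in\F$.

On the connected open set $\Omega=M\setminus\bigcup_{i\ge j}B_i$ we have $\Delta w+\gamma w=0$. If $w$ vanished on $\Omega$, then all $h_i(w)$ would vanish. Testing \eqref{w} with a cutoff supported in $B_i'$ and equal to $1$ on $B_i$ would then give $z_i(w)=0$, whence $w=0$. Therefore, by unique continuation \cite{Ar}, $w$ does not vanish on any open subset of $\Omega$. Since $\gamma>0$, the set $\{\nabla w\ne0\}$ is open and dense in $\Omega$. The same applies to $u$.

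Choose a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in a part of ${\rm int}\,B_j'\setminus B_j$ where both gradients are nonzero. Let $S$ be $\chi$ times the trace-free part of $\nabla u\otimes\nabla w+\nabla w\otimes\nabla u$. This last tensor is nonzero and has rank at most $2<n$, so that
\begin{equation}\label{pos}
\int_M\langle S\nabla u,\nabla w\rangle\,d\mu>0.
\end{equation}
The metrics $g_t=g(e^{-tS}\cdot,\cdot)$ have the same volume form as $g$, and energy density $\langle e^{tS}\nabla f,\nabla f\rangle$.

Suppose that $\dim\mathcal D$ does not decrease along a sequence $t\to0$, $t\ne0$. For each such $t$, choose $\dim\mathcal D$ orthonormal eigenfunctions of the form $Q_t$, with eigenvalues in $(T,T')$ and with $z_j=0$. Along a subsequence they converge, in $L^2$ and weakly in $\F$, to an eigenbasis of $\mathcal D$. Let $f_t\to f$ be one of these sequences, with $f\in\mathcal D_\gamma$ and with eigenvalues $\gamma_t$. By the min-max principle, $\gamma_t-\gamma=O(t)$. By \eqref{w},
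$$\frac{Q_t(f_t,w)-Q(f_t,w)}{t}=\frac{\gamma_t-\gamma}{t}\,\langle f_t,w\rangle\longrightarrow0.$$
Thus $\int_M\langle S\nabla f,\nabla w\rangle\,d\mu=0$. Such limits $f$ span $\mathcal D_\gamma$, which contradicts \eqref{pos}. \qed

The next lemma is the core of the construction.

\begin{lemma}\label{mix}
Let $X$ be a basic model of index $j$ which satisfies the conclusion of Lemma \ref{dark}, with $\Gamma_j<T<T'$. Let $\mathcal C$ be a finite list of spectral conditions, satisfied by $X$, on its eigenvalues below $T$. The network at $B_j$ can be replaced by one with as many vertices as we wish, in such a way that:
\par\noindent (i) $\mathcal C$ still holds, the number of eigenvalues below $T$ is unchanged, and $T,T'$ are not eigenvalues;
\par\noindent (ii) there are eigenvalues in $(T,T')$, they are all simple, and their normalized eigenfunctions satisfy
\begin{equation}\label{flat}
\|u\|_\infty<j+1,\qquad\|u\|_1<(j+1)/j^2;
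\end{equation}
(iii) $Q(1_U)<T'\mu(U)$ for every nonempty $U\subset A_j$.
\end{lemma}
{\bf Proof}. Let $\lambda_1<\dots<\lambda_{L-1}$ be the eigenvalues in $(T,T')$, where $L\ge1$. They are simple, since $z_j$ is injective on each eigenspace. Let $f_1,\dots,f_{L-1}$ be normalized eigenfunctions. Choose $\lambda_L\in(T,T')$ larger than all of these eigenvalues, and set $\lambda_0=\Gamma_j$.

{\bf Step 1}. Let $d$ be a large integer, $F=\Z_2^d\times\Z_2^d$, and $A=F^L$. Denote by $\E_l$ the average over the coordinates $\alpha_l,\dots,\alpha_L$ of $\alpha\in A$, so that $\E_1$ is the mean over $A$. Replace the simple network by the hierarchical network on $A$ with energy
$$\mathcal E_j(f)=v_j\Big(\Gamma_j\,\E_1\big[(f-h_j(f))^2\big]+\sum_{l=1}^L(\lambda_l-\lambda_{l-1})\,\E_1\big[(f-\E_lf)^2\big]\Big).$$
Each term is a sum of squared differences with nonnegative coefficients. The first term and the term $l=1$ make all the $c_{\alpha\beta}$ positive.

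The functions which are constant on $A$ reproduce the model $X$, with the same energy and the same $L^q$ norms. They are orthogonal, both in $L^2$ and with respect to $Q$, to the functions supported in $A$ with mean zero. The latter space is $H_1\oplus\dots\oplus H_L$, where $H_l$ is spanned by the characters of $A$ whose last nontrivial component is the $l$-th one. On $H_l$ we have $\E_i=0$ for $i\le l$, and $\E_i={\rm Id}$ for $i>l$. Hence $H_l$ consists of eigenfunctions with eigenvalue $\lambda_l$. The spectrum and the eigenfunctions outside $(T,T')$ are therefore unchanged, and the eigenspaces in $(T,T')$ are
$$V_l=H_l\oplus\R f_l\quad(l<L),\qquad V_L=H_L.$$
The same decomposition gives $Q(1_U)\le\lambda_L\mu(U)$.

{\bf Step 2}. We find an orthonormal basis of $V_l$ which satisfies \eqref{flat}. The characters in $H_l$, multiplied by $j$, form an orthonormal basis $\mathcal W_l$ of $H_l$. Its elements have $\|w\|_\infty=j$ and $\|w\|_1=1/j$. This settles the case $l=L$.

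Let $l<L$. The function $b(x,y)=(-1)^{x\cdot y}$ on $F$, a bent function in the sense of \cite{Ro}, has mean $2^{-d}$, and all its Fourier coefficients are $\pm2^{-d}$. Thus
$$e_l(\alpha)=j\,(1-4^{-d})^{-1/2}\,b(\alpha_1)\cdots b(\alpha_{l-1})\big(b(\alpha_l)-2^{-d}\big)$$
is a unit vector of $H_l$, with $|e_l|=j(1+O(2^{-d}))$ on $A$, and $|\langle w,e_l\rangle|\le(4^d-1)^{-1/2}$ for $w\in\mathcal W_l$. Apply to the basis $\mathcal W_l\cup\{f_l\}$ the reflection of $V_l$ which exchanges $e_l$ and $f_l$. The result is the orthonormal basis
\begin{equation}\label{basis}
e_l,\qquad w+\langle w,e_l\rangle(f_l-e_l)\quad(w\in\mathcal W_l).
\end{equation}
The norms $\|f_l\|_\infty$ and $\|f_l\|_1$ are finite and independent of $d$. Hence all the functions \eqref{basis} satisfy \eqref{flat} if $d$ is large. Fix such a $d$.

{\bf Step 3}. Let $P_l$ be a symmetric bilinear form on $V_l$ which is diagonal in the basis just chosen, with distinct diagonal entries. For $l<L$, subtract a multiple of the scalar product so that $P_l(f_l,f_l)=0$. Set
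$$\Pi f=f|_A-h_j(f)\ \in\ \R^A=\R1\oplus H_1\oplus\dots\oplus H_L.$$
Then $\Pi w=w$ on $H_l$. By \eqref{vertex}, $\Pi f_l=\beta_l1$, where $\beta_l=\lambda_lz_j(f_l)/\Gamma_j\ne0$. Define a symmetric form $P$ on $\R^A$ by $P=P_l$ on $H_l\times H_l$, by
$$P(1,w)=P_l(f_l,w)/\beta_l\qquad\hbox{for $w\in H_l$, $l<L$,}$$
and by zero on all the other pairs of summands. Then $P(\Pi f,\Pi f')=P_l(f,f')$ on $V_l$, for every $l$.

Any quadratic form in the differences $f_\alpha-f_0$ is a linear combination of the squares $(f_\alpha-f_\beta)^2$. Hence $\mathcal E_j(f)+tP(\Pi f,\Pi f)$ is the energy of a network for small $t>0$. The perturbation is bounded in $L^2$. By first order perturbation theory \cite[Chapters II and VII]{Ka}, $\lambda_l$ splits into simple eigenvalues, whose normalized eigenfunctions tend in $L^2$, up to sign, to the eigenbasis of $P_l$ as $t\to0$. By Proposition \ref{stab}, properties (i) and (ii) hold for small $t>0$. So does (iii), by continuity. \qed

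\noindent{\bf Proof of Theorem \ref{A}}. Choose numbers $s_j\le v_j/2$, decreasing to $0$, such that $\nu(s)\ge3\Gamma_{j+2}s$ for $0<s\le s_j$.

{\bf Step 1}. We construct basic models $X_j$ of index $j$, with metrics $g_j$, numbers $T_j\in(\Gamma_j,\Gamma_{j+1})$, integers $k_j$, and increasing finite lists $\mathcal C_j$ of spectral conditions satisfied by $X_j$. The list $\mathcal C_j$ contains the conditions
\begin{equation}\label{count}
\gamma_{k_j-1}<T_j<\gamma_{k_j},
\end{equation}
and otherwise concerns only indices $k<k_j$.

Let $X_{j_0}$ have the metric $g_0$. Choose $T_{j_0}$ outside its spectrum, and define $k_{j_0}$ by \eqref{count}. Include in $\mathcal C_{j_0}$ a finite bound for the maximum norms of the normalized eigenfunctions with $k<k_{j_0}$.

Given $X_j$, choose $T_{j+1}$ outside its spectrum. Apply Lemmas \ref{dark} and \ref{mix} to the interval $(T_j,T_{j+1})$, with $|A_j|\ge v_j/s_{j+1}$. Let $k_{j+1}>k_j$ be the number of eigenvalues of the resulting model below $T_{j+1}$. Surround its eigenvalues $\gamma_k$, $k_j\le k<k_{j+1}$, by open intervals $I_k$ whose closures are disjoint and lie in $(T_j,T_{j+1})$. Form $\mathcal C_{j+1}$ by adding to $\mathcal C_j$ the conditions $\gamma_k\in I_k$ and \eqref{flat} for these $k$, and \eqref{count} for $j+1$.

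Now apply Proposition \ref{real}, and fix a large $m$. Then mollify the metric of $X^m$ in a neighbourhood of $B_j$ inside ${\rm int}\,B_j'$. The mollified metrics are uniformly equivalent and converge a.e. By Proposition \ref{stab}, used twice, we obtain a basic model $X_{j+1}$ which satisfies $\mathcal C_{j+1}$. We can also ensure that, in the metric $g_{j+1}$,
\begin{gather}
\mu(B_j')<\mu_0(B_j')+2v_j,\qquad\frac{v_j}{2|A_j|}<\mu(D_\alpha)<\frac{2v_j}{|A_j|}\quad(\alpha\in A_j),\label{vol}\\
\int_M|\nabla J1_U|^2d\mu<T_{j+1}\sum_{\alpha\in U}\mu(D_\alpha)\qquad(\emptyset\neq U\subset A_j),\label{cap}
\end{gather}
since these finitely many strict inequalities hold in the limit of both approximations. Note that $g_{j+1}=g_j$ outside $B_j'$.

{\bf Step 2}. On each compact set, $g_j$ is eventually independent of $j$. Thus $g=\lim g_j$ is smooth, and it equals $g_0$ outside $\bigcup_jB_j'$, in particular on $K$. Its volume is finite by \eqref{vol}. It is complete, because a divergent curve crosses infinitely many of the unchanged shells $\{2i-1\le{\rm dist}_{g_0}(\cdot,K)\le2i\}$.

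Let $j$ be so large that $\mu(B_j)\le\mu(M)/2$, and let $s_{j+1}\le s\le s_j$. By \eqref{vol}, some union $E$ of sets $D_\alpha$, $\alpha\in A_j$, has $s\le\mu(E)\le3s$. By \eqref{cap},
$$\nu_M(s)\le C(E,B_j)\le3\Gamma_{j+2}s\le\nu(s).$$
This proves \eqref{bad}.

{\bf Step 3}. Let $\{u_k^j\}_k$ be an orthonormal eigenbasis of $X_j$. For fixed $k$, our conditions bound $\gamma_k(X_j)$ and $\|u_k^j\|_\infty$ for all large $j$. On a given relatively compact open set, $u_k^j$ eventually solves the eigenvalue equation of $g$. By interior elliptic estimates, along a diagonal subsequence $\gamma_k(X_j)\to\gamma_k$ and $u_k^j\to u_k$ in $C^1_{\rm loc}(M)$ for every $k$. By Fatou's lemma, $u_k\in W^{1,2}(M,g)$. It satisfies \eqref{weak} for $f\in C_c^\infty(M)$, and hence for all $f\in W^{1,2}(M,g)$, since $g$ is complete.

If $K'\subset M$ is compact, the measure of $X_j\setminus K'$ is at most $\mu_g(M\setminus K')+\mu_0(M\setminus K')+\sum_{i\ge j}v_i$. This is small for large $K'$ and $j$. The uniform bounds on $u_k^j$ then show that the $u_k$ are orthonormal.

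No eigenfunction of $g$ is missing. Indeed, any $f\in C_c^\infty(M)$, extended by zero to the vertices, is in the form domain of $X_j$ for large $j$, with the same norm and energy as for $g$. By \eqref{count}, for fixed $i$ and large $j$,
$$\sum_{k<k_i}\langle f,u_k^j\rangle^2\ge\|f\|_2^2-\frac1{T_i}\int_M|\nabla f|^2d\mu.$$
Letting $j\to\infty$ and then $i\to\infty$, we see that $\{u_k\}$ is a basis of $L^2(M,g)$. So the spectrum is discrete and all eigenfunctions are bounded. For $k\ge k_{j_0}$ we have $\gamma_k\in\overline I_k$, whence $\gamma_k$ is simple.

{\bf Step 4}. Let $k_j\le k<k_{j+1}$, and set $\kappa=1+1/j$. Then $j\le\omega(\gamma_k)\le j+2$. By \eqref{flat} and Fatou's lemma, $\|u_k\|_\infty\le\kappa j$ and $\|u_k\|_1\le\kappa/j$. Consequently,
$$\|u_k\|_q\le\|u_k\|_1^{1/q}\|u_k\|_\infty^{1-1/q}\le\kappa\,j^{1-2/q}\qquad\hbox{for $1\le q\le\infty$.}$$
Since $1\le\|u_k\|_q\|u_k\|_{q'}$, where $q'$ is the conjugate exponent, we also have $\|u_k\|_q\ge\kappa^{-1}j^{1-2/q}$. Equation \eqref{rate} follows. \qed

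\section{Uniformly bounded eigenfunctions}\label{uniform}

{\bf Proof of Theorem \ref{B}}. If $\sup_k\|u_k\|_q<\infty$, then $\int_{M\setminus K}u_k^2\,d\mu\le C\mu(M\setminus K)^{1-2/q}\le1/2$ for a large compact set $K$. Thus \eqref{noescape} holds with $a=0$.

Assume now \eqref{noescape}. Rescaled interior elliptic estimates give
$$f(x)^2\le Cr^{-n}\sum_{i=0}^nr^{4i}\|\Delta^if\|_2^2$$
for smooth $f$, for $x\in K$ and for $0<r\le1$. Let $\gamma\ge1$. Apply this with $r=\gamma^{-1/2}$ to finite combinations of those $u_k$ for which $\gamma_k\le\gamma$. We obtain $\sum_{\gamma_k\le\gamma}u_k(x)^2\le C\gamma^{n/2}$ on $K$. Integration over $K$ and \eqref{noescape} yield
\begin{equation}\label{sum}
\sum_{\gamma_k\le\gamma}\|u_k\|_q^2\le C\gamma^{2a+n/2}.
\end{equation}
Since $\|u_k\|_q\ge\mu(M)^{1/q-1/2}$, the spectrum is discrete.

Let $f\in W^{1,2}(M)$ vanish outside a set of measure $s\le\mu(M)/2$. Then $|\langle f,u_k\rangle|\le s^{1/2-1/q}\|f\|_2\|u_k\|_q$. By \eqref{sum},
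$$\|f\|_2^2\le C\gamma^{2a+n/2}s^{1-2/q}\|f\|_2^2+\gamma^{-1}\|\nabla f\|_2^2.$$
For small $s$, take $\gamma$ to be a small multiple of $s^{-\theta}$. This gives
\begin{equation}\label{FK}
\|f\|_2^2\le Cs^\theta\|\nabla f\|_2^2.
\end{equation}
For the remaining values of $s$, \eqref{FK} follows from the spectral gap, because $\|f\|_2^2\le2\|f-\bar f\|_2^2$, where $\bar f$ is the mean of $f$.

Let $f$ be admissible for $C(E,G)$, with $\mu(G)\le\mu(M)/2$, and set $m_k=\mu\{f\ge2^{-k}\}$. By \eqref{FK}, applied to $(f-2^{-k-1})_+$,
$$m_k\le C4^k\|\nabla f\|_2^2\,m_{k+1}^\theta\qquad\hbox{for $k\ge0$.}$$
Since $\theta<1$ and the $m_k$ are bounded, iteration gives $\mu(E)\le m_0\le C\|\nabla f\|_2^{2/(1-\theta)}$. This is \eqref{power}.

Finally, let $V(r)$ be the measure of the set of points at distance greater than $r$ from a fixed point. For large $r$ we have $V(r)\le\mu(M)/2$. Testing \eqref{power} with a truncation of the distance gives $cV(r+\delta)^{1-\theta}\le V(r)/\delta^2$. Hence $V(r+\delta)\le V(r)/2$ if $\delta=CV(r)^{\theta/2}$, for a suitable $C$. On repeating this step, the increments $\delta$ are dominated by a convergent geometric series. Thus $V(R)=0$ for some finite $R$, and $M$ has finite diameter. If $M$ is complete, it is compact by the Hopf--Rinow theorem. \qed

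\end{document}
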